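\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,shuffle,enumerate,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CC}{\mathbb C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cS}{\mathcal S}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fH}{\mathfrak H}
\newcommand{\fc}{\mathfrak c}
\newcommand{\bk}{\mathbf k}
\newcommand{\bl}{\mathbf l}
\newcommand{\bs}{\mathbf s}
\newcommand{\bfeta}{\boldsymbol\eta}
\newcommand{\sha}{\shuffle}
\newcommand{\rev}{\overleftarrow}
\newcommand{\za}{\zeta^{\mathfrak a}}
\newcommand{\CMZV}{\mathsf{CMZV}}
\newcommand{\FCV}{\mathsf{FCV}}
\DeclareMathOperator{\pr}{pr}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
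\newtheorem{eg}[thm]{Example}

\title[Finite and symmetrized colored values over $\Q$]{Finite and symmetrized colored multiple zeta values over the rationals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Singer and Zhao proved that finite and symmetrized colored multiple zeta values of level $N$ share the double shuffle relations, and conjectured that they span isomorphic spaces over the $N$th cyclotomic field $K$. We prove further common relations, which remove the need for cyclotomic coefficients. At every level, if the weight of a value exceeds its depth by an explicit constant $c(N)$, then all its $K$-multiples are rational combinations of such values. In the same range, the symmetrized values span the colored multiple zeta values modulo $2\pi i$ over $\Q$, and not only over $K$. One can take $c(N)=0$ exactly when $N=3$ or $4$. At these two levels we give explicit motivic bases in every weight $w$, with $2^{w-1}$ elements over $K$ and $2^w$ elements over $\Q$. This explains the rational structure that Singer and Zhao observed numerically.
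\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a level $N\ge3$. Let $\xi$ generate the group $\Gamma_N$ of $N$th roots of unity, and put $K:=\Q(\xi)$. An \emph{index} is a pair $\bk=\binom{\bs}{\bfeta}$ with $\bs\in\N^d$ and $\bfeta\in(\Gamma_N)^d$. It has \emph{depth} $d$, \emph{weight} $|\bs|:=s_1+\dots+s_d$ and \emph{codepth} $|\bs|-d$, and we write $\pr(\bk):=\eta_1\cdots\eta_d$. Its \emph{colored multiple zeta value} (CMZV) is
\[
\zeta(\bk):=\sum_{n_1>\dots>n_d>0}\frac{\eta_1^{n_1}\cdots\eta_d^{n_d}}{n_1^{s_1}\cdots n_d^{s_d}},
\]
where a divergent series is replaced by the constant term of its shuffle regularization. Singer and Zhao \cite{SZ} attached two more objects to $\bk$. The \emph{symmetrized} value (SCV) is
\begin{equation}\label{eq:SCV}
\zeta^{\cS}(\bk):=\sum_{j=0}^d(-1)^{s_1+\dots+s_j}\,\bar\eta_1\cdots\bar\eta_j\,
\zeta\binom{s_j,\dots,s_1}{\bar\eta_j,\dots,\bar\eta_1}\zeta\binom{s_{j+1},\dots,s_d}{\eta_{j+1},\dots,\eta_d}.
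\end{equation}
Let $\zeta_{<p}(\bk)$ be the part of the series $\zeta(\bk)$ with $n_1<p$. The \emph{finite} value (FCV) is
\[
\zeta_{\cA(N)}(\bk):=\big(\zeta_{<p}(\bk)\big)_p\ \in\ \cA(N):=\prod_p\Z[\xi]/(p)\Big/\bigoplus_p\Z[\xi]/(p),
\]
where $p$ runs over the primes congruent to $-1$ modulo $N$. (Fixing one primitive $N$th root of unity in each characteristic $p$ amounts to passing to a quotient of this ring, and our results persist there.) We denote by $\CMZV_{w,N}$ and $\FCV_{w,N}$ the $K$-spans of the CMZVs and FCVs of weight $w$, and we regard SCVs of weight $w$ as elements of
\[
\overline{\CMZV}_{w,N}:=\CMZV_{w,N}\big/\,2\pi i\,\CMZV_{w-1,N}.
\]

The main result of \cite{SZ} is that FCVs and SCVs satisfy the same stuffle, linear shuffle and reversal relations. Extending a conjecture of Kaneko and Zagier \cite{KZ}, Singer and Zhao predicted that $\zeta_{\cA(N)}(\bk)\mapsto\zeta^\cS(\bk)$ defines an isomorphism $\FCV_{w,N}\cong\overline{\CMZV}_{w,N}$. For $N=3,4$ and $w\le4$ they reported a reduction of all FCVs to $2^{w-1}$ generators. They also noticed that the $\Q$-span of the FCVs of level $4$ seems to have dimension $2^w$, and asked how this rational structure is related to the CMZVs.

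Jarossay \cite{J1} and Tasaka \cite{T} developed the theory for the other residue classes of primes. Anzawa \cite{A} proved that the SCVs span $\overline{\CMZV}_{w,N}$ over $K$, by a reduction to Yasuda's theorem at level one \cite{Yas}. The theory of $p$-adic CMZVs shows that FCVs satisfy all motivic relations among SCVs (see Theorem \ref{thm:real}). At level one, Seki \cite{Se} recently obtained an explicit spanning set.

The spanning theorem of \cite{A} uses coefficients in $K$ in an essential way, since its proof divides by numbers $1-\eta$. Our main result shows that rational coefficients suffice outside a bounded range of codepths. Put
\[
c(N):=\begin{cases}0&\text{if }N=3,4,\\ 1&\text{if }N=6,\\ (2\varphi(N)-5)\big(\lceil\log_2N\rceil+2\big)+1&\text{otherwise.}\end{cases}
\]

\begin{thm}\label{thm:main}
Let $N\ge3$, let $\bk$ be an index of weight $w\ge1$ and codepth at least $c(N)$, and let $\kappa\in K$.
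\begin{enumerate}[\upshape(i)]
\item The class of $\kappa\,\zeta(\bk)$ in $\overline{\CMZV}_{w,N}$ is a $\Q$-linear combination of SCVs of weight $w$ and level $N$.
\item There are rational numbers $q_\bl$, with $\bl$ running over the indices of weight $w$ and level $N$, such that both
\[
\kappa\,\zeta_{\cA(N)}(\bk)=\sum_\bl q_\bl\,\zeta_{\cA(N)}(\bl)
\qquad\text{and}\qquad
\kappa\,\zeta^\cS(\bk)=\sum_\bl q_\bl\,\zeta^\cS(\bl).
\]
\end{enumerate}
\end{thm}

For fixed $N$, the proportion of indices of weight $w$ excluded by the hypothesis tends to zero exponentially in $w$. At levels $3$ and $4$ nothing is excluded, and we can name the generators. For $\bs\in\N^d$ with $d\ge 1$, put
\[
\bs^{+}:=\binom{s_1,s_2,\dots,s_d}{\xi,\ 1,\ \dots,\ 1},\qquad
\bs^{-}:=\binom{s_1,s_2,\dots,s_d}{\bar\xi,\ 1,\ \dots,\ 1}.
\]

\begin{thm}\label{thm:34}
Let $N=3$ or $4$, let $\bk$ have weight $w\ge1$ and depth $d$, and let $\kappa\in K$. There are $a_\bs\in K$ and $q_\bs^\pm\in\Q$ such that
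\[
\kappa\,Z(\bk)=\sum_\bs a_\bs Z(\bs^+)=\sum_\bs\big(q_\bs^+Z(\bs^+)+q_\bs^-Z(\bs^-)\big)
\]
for both $Z=\zeta_{\cA(N)}$ and $Z=\zeta^\cS$. Here $\bs$ runs over the compositions of $w$ into at most $d$ parts. The $\Q$-spans of the FCVs and of the SCVs of weight $w$ are $\FCV_{w,N}$ and $\overline{\CMZV}_{w,N}$, respectively, and both have dimension at most $2^w$ over $\Q$.
\end{thm}

The motivic versions of these two families are bases (Theorem \ref{thm:basis}), so no motivic relation reduces them further. Theorem \ref{thm:34} also answers the question of Singer and Zhao. The rational span that they computed is the whole $\Q(i)$-space $\FCV_{w,4}$, so the observed dimension $2^w$ over $\Q$ is equivalent to the conjectured dimension $2^{w-1}$ over $\Q(i)$.

At all other levels some hypothesis on $\bk$ is necessary.

\begin{thm}\label{thm:sharp}
If $N\ge5$, the SCVs of weight one do not span $\overline{\CMZV}_{1,N}$ over $\Q$.
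\end{thm}

When $N$ is not a prime power, the motivic obstruction persists in every weight, and for $N=6$ it has dimension exactly one (Proposition \ref{prop:sharp}). On the way we also show that Anzawa's theorem holds without increasing the depth (Corollary \ref{cor:span}).

To prove Theorem \ref{thm:main}, we note that the Galois conjugates of a motivic SCV are the symmetrized values attached to the classes in $(\Z/N\Z)^\times$. We must therefore prescribe the values in all these classes simultaneously. The reversal relation separates two classes (Section \ref{sec:two}). To separate more, we use a cyclic symmetry and move the letters $x_0$ of a word, whose number is the codepth (Section \ref{sec:all}).

We prove no linear independence for the actual FCVs, and the isomorphism conjectured in \cite{SZ} remains open. The generators in Theorem \ref{thm:34} also differ from those proposed in \cite[Conj.~6.4]{SZ}, about which we make no claim.

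\section{Algebraic framework}

\subsection{Words and series}
We use words in the letters $x_a$, $a\in\Gamma_N\cup\{0\}$. For a word $u$, let $|u|$ be its length, $\rev u$ its reversal and $z(u)$ the number of its letters $x_0$. We call $u$ \emph{admissible} if it neither begins with $x_1$ nor ends with $x_0$. An index $\bk$ corresponds to
\[
u_\bk:=x_0^{s_1-1}x_{\eta_1}x_0^{s_2-1}x_{\eta_1\eta_2}\cdots x_0^{s_d-1}x_{\eta_1\cdots\eta_d}.
\]
Thus $z(u_\bk)$ is the codepth of $\bk$, and the last letter of $u_\bk$ is $x_{\pr(\bk)}$. We need the standard shuffle identity
\begin{equation}\label{eq:shuffle}
ux_av=\sum_{v=v_1v_2}(-1)^{|v_1|}\big((u\sha\rev{v_1})x_a\big)\sha v_2
\end{equation}
and its mirror image.

Let $\Theta$ be a noncommutative power series in these letters over a commutative $\Q$-algebra, with coefficients $\Theta[u]$. It is \emph{group-like} if its constant term is $1$ and $\Theta[u\sha v]=\Theta[u]\Theta[v]$. In this case $\Theta^{-1}[u]=(-1)^{|u|}\Theta[\rev u]$. For $a\in\Gamma_N$, let $r_a$ be the \emph{rotation} $x_b\mapsto x_{b/a}$, and define $\Theta_a$ by $\Theta_a[u]:=\Theta[r_au]$. A group-like series determines a continuous automorphism
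\[
\sigma_\Theta\colon\quad x_0\mapsto x_0,\qquad x_a\mapsto\Theta_a^{-1}x_a\Theta_a\quad(a\in\Gamma_N),
\]
which commutes with rotations and preserves group-like series. These series form a pro-unipotent group under Ihara's law $\Theta\circ\Theta':=\Theta\,\sigma_\Theta(\Theta')$, and $\sigma_{\Theta\circ\Theta'}=\sigma_\Theta\sigma_{\Theta'}$; see \cite{R,DG}. Finally, we put $X:=x_0+\sum_{a\in\Gamma_N}x_a$.

\subsection{Motivic values}
Let $\cZ_\Q$ be the graded $\Q$-algebra of motivic CMZVs of level $N$ modulo the motivic $2\pi i$, and let $\za(\bk)$ be the class attached to $\bk$. Put $\cZ:=K\otimes\cZ_\Q$. We write $\cZ_w$ for its part of weight $w$ and $\cZ_+$ for its part of positive weight. Let $\Phi$ be the group-like series with
\[
\Phi[u_\bk]=(-1)^d\za(\bk),\qquad\Phi[x_0]=\Phi[x_1]=0.
\]
By shuffle regularization, each $\Phi[u]$ is a rational combination of coefficients of admissible words obtained by permuting the letters of $u$. We use the following standard facts; see \cite[\S5]{DG}, \cite{Gon2} and \cite{Gl}.

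\begin{enumerate}[(M1)]
\item The $\za(\bk)$ satisfy the regularized double shuffle relations, with $\zeta(2)=0$. They also satisfy the distribution relations: if $\ell\mid N$ and $u$ is admissible with subscripts in $\Gamma_{N/\ell}\cup\{0\}$, then
\begin{equation}\label{eq:dist}
\Phi[u]=\ell^{z(u)}\sum_{u'}\Phi[u'],
\end{equation}
where $u'$ runs over the words sent to $u$ by $x_a\mapsto x_{a^\ell}$.
\item The series $\Phi$ identifies $\operatorname{Spec}\cZ_\Q$ with a closed subgroup for Ihara's law. The map $\Phi[x_a]\mapsto1-a$ ($a\ne0,1$) identifies the weight one part of $\cZ_\Q$ with a subspace of $K^\times\otimes\Q$.
\item There is a group-like series $\Phi_\infty$, over an algebra containing $\cZ_\Q$, such that $\Phi_\infty[x_0]=0$ and
\begin{equation}\label{eq:infty}
\sigma_\Phi(X)=\Phi_\infty^{-1}X\Phi_\infty .
\end{equation}
\end{enumerate}
Fact (M3) expresses that the local monodromy at $\infty$ is a morphism of motives. The normalization $\Phi_\infty[x_0]=0$ is obtained by multiplying on the left by an exponential of a multiple of $X$.

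Let $F^k\subset\cZ$ be the $K$-span of the $\Phi[u]$ with $z(u)\ge k$. These are homogeneous ideals with $F^iF^j\subset F^{i+j}$, and $F^w\cap\cZ_w=0$ for $w\ge1$.

\begin{lem}\label{lem:infty}
The series $\Phi_\infty$ is invariant under rotations, and $\Phi_\infty[u]\in F^{z(u)+1}$ for every nonempty word $u$.
\end{lem}

\begin{proof}
Rewrite \eqref{eq:infty} as
\[
x_0\Phi_\infty-\Phi_\infty x_0=\sum_{a\in\Gamma_N}\big(\Phi_\infty\,\Phi_a^{-1}x_a\Phi_a-x_a\Phi_\infty\big).
\]
Let $\Phi_\infty^{d,k}$ be the part of $\Phi_\infty$ with $k$ letters $x_0$ and $d$ other letters. The parts with $d=0$ add up to $1$. For $d\ge1$, the equation expresses $[x_0,\Phi_\infty^{d,k}]$ through parts with smaller $d$. The words in this commutator have $k+1$ letters $x_0$, so by induction its coefficients lie in $F^{k+1}$. The $\Q$-linear map $[x_0,\cdot\,]$ is injective in each bidegree with $d\ge1$, and the second claim follows. The recursion determines $\Phi_\infty$ and is invariant under rotations, which gives the first.
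\end{proof}

\subsection{Symmetrized values and their realizations}
For $\alpha\in\Z/N\Z$, put
\[
E_\alpha:=\sum_{a\in\Gamma_N}a^\alpha\,\Phi_a^{-1}x_a\Phi_a,
\qquad
S_\alpha(\bk):=(-1)^dE_\alpha[x_1u_\bk].
\]
Explicitly,
\begin{equation}\label{eq:E}
E_\alpha[v]=\sum_{v=v_1x_bv_2,\ b\in\Gamma_N}(-1)^{|v_1|}\,b^\alpha\,\Phi_b[\rev{v_1}]\,\Phi_b[v_2]\ \in F^{z(v)}.
\end{equation}
As in \cite[Thm.~4.10]{SZ}, this shows that $S(\bk):=S_{-1}(\bk)$ is given by \eqref{eq:SCV} with $\za$ in place of $\zeta$. We have $E_0=\Phi_\infty^{-1}X\Phi_\infty-x_0$, so Lemma \ref{lem:infty} gives
\begin{equation}\label{eq:E0}
E_0[x_1ux_a]\in F^{z(u)+1}\qquad(a\in\Gamma_N).
\end{equation}

Put $G:=(\Z/N\Z)^\times$. For $\alpha\in G$, let $\tau_\alpha$ be the automorphism of $\cZ$ that fixes $\cZ_\Q$ and sends $\xi$ to $\xi^\alpha$. Then $S_\alpha(\bk)=\tau_{-\alpha}S(\bk)$. Let $\fH$ be the $K$-vector space with the indices as a basis, equipped with the stuffle product $*$. For $\alpha\in G$, the linear extension
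\[
S_\alpha\colon(\fH,*)\longrightarrow\cZ
\]
is a homomorphism of $K$-algebras. For $\alpha=-1$ this is \cite[Thms.~4.6 and 4.7]{SZ}, whose proofs use only the regularized double shuffle relations. The other cases follow by conjugation. If $\bk^\vee$ is obtained from $\bk$ by reversing it and conjugating all $\eta_j$, then \eqref{eq:E} gives the reversal relation
\begin{equation}\label{eq:rev}
S_\alpha(\bk)=(-1)^{|\bs|}\pr(\bk)^\alpha S_\alpha(\bk^\vee).
\end{equation}

The following known theorem transfers relations from $\cZ$ to SCVs and FCVs.

\begin{thm}\label{thm:real}
There are $K$-linear maps $\pi_\CC\colon\cZ_w\to\overline{\CMZV}_{w,N}$ and $\pi_\cA\colon\cZ_w\to\cA(N)$ such that
\[
\pi_\CC\big(\za(\bk)\big)=\zeta(\bk),\qquad\pi_\CC\big(S(\bk)\big)=\zeta^\cS(\bk),\qquad\pi_\cA\big(S(\bk)\big)=\zeta_{\cA(N)}(\bk).
\]
\end{thm}

\begin{proof}
The map $\pi_\CC$ is the period map. We recall the construction of $\pi_\cA$, which goes back to Akagi, Hirose and Yasuda at level one; see \cite[\S5.2]{J1}. Let $\mathfrak p$ be a prime of $K$ above $p\nmid N$. The crystalline Frobenius gives a homomorphism $\rho_{\mathfrak p}\colon\cZ\to K_{\mathfrak p}$ \cite{Yam,CU}. By \cite{C}, the valuation of $\rho_{\mathfrak p}(\Phi[u])$ is at least $\min_{j\ge|u|}v_p(p^j/j!)$. Jarossay's formula \cite{J2,J1} states that
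\[
p^w\zeta_{<p}(\bk)=(-1)^d\sum_{l\ge0}\rho_{\mathfrak p}\big(E_p[x_0^lx_1u_\bk]\big).
\]
For large $p$, the terms with $l\ge1$ are divisible by $p^{w+1}$. We may therefore take $p^{-w}\rho_{\mathfrak p}\bmod\mathfrak p$ as the component of $\pi_\cA$ at $\mathfrak p$.
\end{proof}

Let $\cB=\bigoplus_w\cB_w\subset\cZ$ be the $\Q$-span of the $S(\bk)$. If $\bk$ has codepth $k$, then $\kappa\za(\bk)$ and $\kappa S(\bk)$ lie in $F^k$. By Theorem \ref{thm:real}, Theorem \ref{thm:main} therefore follows from the inclusion
\begin{equation}\label{eq:goal}
F^{c(N)}\cap\cZ_+\subset\cB.
\end{equation}

\section{Levels three and four}

We use Deligne's basis in the following form \cite{D}; see also \cite[Thm.~11]{H}. Let $N=3$ or $4$, let $w\ge1$, and fix a sign. Then the $\za(\bs^\pm)$ of weight $w$ and codepth at least $k$ form a $K$-basis of $F^k\cap\cZ_w$.

\begin{thm}\label{thm:basis}
Let $N=3$ or $4$, $w\ge1$ and $k\ge0$. Let $\bs$ run over the compositions of $w$ into at most $w-k$ parts. Then the $S(\bs^+)$ form a $K$-basis of $F^k\cap\cZ_w$, and the $S(\bs^+)$ and $S(\bs^-)$ together form a $\Q$-basis of it.
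\end{thm}

\begin{proof}
Let $a=\xi^{\pm1}$ and $u=u_{\bs^\pm}$. This word contains only the letters $x_0$ and $x_a$. Hence \eqref{eq:E} gives
\[
E_{-1}[x_1u]-\bar a\,E_0[x_1u]=(1-\bar a)\,\Phi[u].
\]
If $\bs^\pm$ has codepth $j$, it follows from \eqref{eq:E0} that
\[
S(\bs^\pm)\equiv(1-\xi^{\mp1})\,\za(\bs^\pm)\pmod{F^{j+1}}.
\]
The weight $w$ part of $F^j/F^{j+1}$ is $K\otimes V$, where $V$ is the corresponding subquotient of $\cZ_\Q$. By Deligne's theorem, the $S(\bs^+)$ of codepth $j$ give a $\Q$-basis of $(1-\bar\xi)V$, and the $S(\bs^-)$ give one of $(1-\xi)V$. Since $1-\xi$ and $1-\bar\xi$ form a $\Q$-basis of $K$, both claims hold in every graded piece.
\end{proof}

This proves \eqref{eq:goal} for $N=3,4$. Applying $\pi_\CC$ and $\pi_\cA$, we obtain Theorem \ref{thm:34}.

\section{Separating two residue classes}\label{sec:two}

From now on $N\ge3$ is arbitrary. For a proper subgroup $H$ of $\Gamma_N$, let $J_H$ be the $K$-span of the $\Phi[u]$ for which $u$ contains $x_0$ or some $x_a$ with $a\in\Gamma_N\setminus H$. This is a homogeneous ideal, and
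\[
F^1\subset J_H\subset J_{\{1\}}=\cZ_+,\qquad J_{H\cap H'}=J_H+J_{H'}.
\]
The first two steps of the next proof refine an argument of Anzawa \cite[\S4]{A}. The third replaces his use of Yasuda's theorem by the distribution relations.

\begin{prop}\label{prop:gen}
Let $\alpha\in G$ and $k\ge0$. Then $J_H\cap F^k$ is spanned by
\[
R:=F^{k+1}+\sum_{i+j=k}(J_H\cap F^i)(\cZ_+\cap F^j)
\]
and the $S_\alpha(\bk)$ of codepth $k$ with $\pr(\bk)\notin H$.
\end{prop}

\begin{proof}
Let $M$ be the span in question. First let $u$ be a word with $z(u)=k$ that ends in $x_a$, where $a\in\Gamma_N\setminus H$. Expand $E_\alpha[x_1u]-a^\alpha E_0[x_1u]$ by \eqref{eq:E}. The term with $v_1$ empty is $(1-a^\alpha)\Phi[u]$, and the term with $v_2$ empty vanishes. In every other term $v_1$ contains $x_1$ and $v_2$ contains $x_a$. Since $1/b$ and $a/b$ cannot both lie in $H$, one of the two factors lies in $J_H$, and the term lies in $R$. By \eqref{eq:E0},
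\[
E_\alpha[x_1u]\equiv(1-a^\alpha)\,\Phi[u]\pmod R.
\]
Thus $M\subset J_H\cap F^k$, and $\Phi[u]\in M$ because $a^\alpha\ne1$.

Next, \eqref{eq:shuffle} shows that $\Phi[u]\in M$ whenever $z(u)=k$ and $u$ contains such a letter $x_a$ anywhere. This settles the case $k=0$.

Finally, let $k\ge1$ and fix a weight. Let $W$ be the set of admissible words of that length with $k$ letters $x_0$ and all other subscripts in $H$. In this weight, $F^k/M$ is spanned by the entries of $\mathbf v:=(\Phi[u]\bmod M)_{u\in W}$. Choose a prime $\ell$ with $H\subset\Gamma_{N/\ell}$, and apply \eqref{eq:dist} to $u\in W$. Each $u'$ either lies in $W$ or satisfies $\Phi[u']\in M$. Hence $\mathbf v=\ell^kT\mathbf v$ for an integer matrix $T$. Since $\det(1-\ell^kT)\equiv1\pmod\ell$, we get $\mathbf v=0$.
\end{proof}

\begin{cor}\label{cor:span}
Let $\alpha\in G$.
\begin{enumerate}[\upshape(i)]
\item The $S_\alpha(\bk)$ of codepth at least $k$ span $F^k$ over $K$. In particular $S_\alpha$ is surjective, and every CMZV of weight $w$ and depth $d$ is, in $\overline{\CMZV}_{w,N}$, a $K$-linear combination of SCVs of depth at most $d$.
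\item The $S_\alpha(\bk)$ with $\pr(\bk)\notin H$ generate the ideal $J_H$.
\end{enumerate}
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:gen}, using induction on the weight and, in each weight, descending induction on $k$. For (i), take $H=\{1\}$ and note that all terms in the stuffle product of indices of codepths $i$ and $j$ have codepth at least $i+j$.
\end{proof}

For $I\subset G$, put $S_I:=(S_\alpha)_{\alpha\in I}\colon\fH\to\cZ^I$. For $\alpha\in I$, define
\[
\fc_\alpha(I):=\{S_\alpha(f):f\in\fH,\ S_\beta(f)=0\text{ for all }\beta\in I\setminus\{\alpha\}\}.
\]
This is an ideal of $\cZ$, because $S_\alpha$ is surjective. Taking stuffle products gives
\begin{equation}\label{eq:mult}
\fc_\alpha(I)\,\fc_\alpha(I')\subset\fc_\alpha(I\cup I').
\end{equation}

\begin{lem}\label{lem:descent}
An element $y\in\cZ$ lies in $\cB$ if and only if $(\tau_{-\alpha}y)_{\alpha\in G}$ lies in the image of $S_G$. In particular, if $F^k\subset\fc_\alpha(G)$ for all $\alpha\in G$, then $F^k\subset\cB$.
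\end{lem}

\begin{proof}
The map $\kappa\otimes y\mapsto(\kappa\,\tau_{-\alpha}y)_\alpha$ is an isomorphism $K\otimes_\Q\cZ\to\cZ^G$, and it sends $K\otimes_\Q\cB$ onto the image of $S_G$. For the last claim, note that $F^k$ is stable under every $\tau_\alpha$.
\end{proof}

\begin{prop}\label{prop:two}
Let $\alpha\ne\beta$ in $G$, and let $H=\{a\in\Gamma_N:a^\alpha=a^\beta\}$. Then $S_\alpha(f)\equiv S_\beta(f)\pmod{J_H}$ for all $f\in\fH$, and $\fc_\alpha(\{\alpha,\beta\})=J_H$.
\end{prop}

\begin{proof}
If $v$ begins with $x_1$, the terms of \eqref{eq:E} with $b\notin H$ lie in $J_H$. This gives the congruence, and hence $\fc_\alpha(\{\alpha,\beta\})\subset J_H$. Conversely, let $a=\pr(\bk)\notin H$ and $f:=\bk-(-1)^{|\bs|}a^\beta\bk^\vee$. By \eqref{eq:rev},
\[
S_\beta(f)=0,\qquad S_\alpha(f)=(1-a^{\beta-\alpha})S_\alpha(\bk).
\]
So $S_\alpha(\bk)\in\fc_\alpha(\{\alpha,\beta\})$, and Corollary \ref{cor:span}(ii) applies.
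\end{proof}

For $N=6$ we have $G=\{\pm1\}$, and the image of $S_G$ consists of all pairs that are congruent modulo $J_{\{\pm1\}}$. Lemma \ref{lem:descent} gives
\begin{equation}\label{eq:six}
\cB=\cZ_\Q+J_{\{\pm1\}}\qquad(N=6),
\end{equation}
which proves \eqref{eq:goal} at this level.

\section{Separating all residue classes}\label{sec:all}

Put $m:=\lceil\log_2N\rceil+2$, and define $c_1:=1$ and $c_n:=(2n-3)m+1$ for $n\ge2$.

\begin{thm}\label{thm:all}
Let $I\subset G$ have $n+1\ge2$ elements. Then $F^{c_n}\subset\fc_\alpha(I)$ for every $\alpha\in I$.
\end{thm}

If $N\ne3,4,6$, then $c(N)=c_{\varphi(N)-1}$. So the case $I=G$, together with Lemma \ref{lem:descent}, completes the proof of \eqref{eq:goal} and of Theorem \ref{thm:main}.

We prove Theorem \ref{thm:all} by induction on $n$. The case $n=1$ is contained in Proposition \ref{prop:two}. For the rest of this section, let $n\ge2$, assume the theorem for smaller sets, and put
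\[
H:=\{a\in\Gamma_N:a^\alpha=a^\beta\text{ for all }\alpha,\beta\in I\},\qquad J:=J_H,\qquad k:=c_n-m=(2n-4)m+1.
\]

\subsection{Products}
Define
\[
P:=\sum_{i+j\ge k}(J\cap F^i)(J\cap F^j).
\]

\begin{lem}\label{lem:prod}
We have $P\subset\fc_\alpha(I)$ for every $\alpha\in I$.
\end{lem}

\begin{proof}
By Proposition \ref{prop:two}, $J$ is the sum of the ideals $\fc_\alpha(\{\alpha,\beta\})$ with $\beta\in I\setminus\{\alpha\}$. Since $k\ge c_{n-1}$, the induction hypothesis gives $F^k\subset\fc_\alpha(I\setminus\{\beta\})$. Hence $JF^k\subset\fc_\alpha(I)$ by \eqref{eq:mult}. This covers the terms with $i=0$ or $j=0$.

Now let $i,j\ge1$ and $i+j\ge k$. Take the largest $n_1\le n-1$ with $c_{n_1}\le i$, and put $n_2:=n-n_1$. If $n_2=1$, then $j\ge c_{n_2}$. Otherwise $i\le c_{n_1+1}-1=(2n_1-1)m$, and again $j\ge k-i\ge c_{n_2}$. Split $I\setminus\{\alpha\}$ into sets of sizes $n_1$ and $n_2$, and adjoin $\alpha$ to each. The induction hypothesis and \eqref{eq:mult} give $F^iF^j\subset\fc_\alpha(I)$.
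\end{proof}

\subsection{Removing the common part}
We want to linearize $E_\alpha$ modulo $P$, but some coefficients of $\Phi$ may lie outside $J$. We first remove them by means of Ihara's law.

\begin{lem}\label{lem:twist}
There are group-like series $\Psi$ and $\Psi_\infty$ over $\cZ$ with the following properties.
\begin{enumerate}[\upshape(a)]
\item We have $\Psi[x_0]=\Psi_\infty[x_0]=0$ and $\sigma_\Psi(X)=\Psi_\infty^{-1}X\Psi_\infty$, and $\Psi_\infty$ is invariant under rotations.
\item For nonempty $u$, we have $\Psi[u]\in J\cap F^{z(u)}$ and $\Psi_\infty[u]\in F^{z(u)+1}$.
\item Each $\Phi[u]$ lies in the ideal generated by the $\Psi[u']$ with $z(u')=z(u)$.
\item Put $E'_\alpha:=\sum_{a\in\Gamma_N}a^\alpha\Psi_a^{-1}x_a\Psi_a$. If $v=x_1ux_b$ with $b\in\Gamma_N$ and $z(u)\ge k$, then there is $f\in\fH$ such that $E'_\alpha[v]\equiv S_\alpha(f)\pmod P$ for all $\alpha\in I$.
\end{enumerate}
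\end{lem}

\begin{proof}
Consider the group-like series $\Theta$ that involve only the letters $x_h$, $h\in H$, and satisfy $\sigma_\Theta(X)=X$. They form a closed subgroup for Ihara's law. This group is pro-unipotent, so the exponential identifies it with a product of affine lines. Its points therefore lift along surjections of $\Q$-algebras. By \eqref{eq:infty} and Lemma \ref{lem:infty}, the reduction of $\Phi$ modulo $J$ is such a point. Lift it to a point $\Theta$ over $\cZ$, and put
\[
g:=\sigma_\Theta,\qquad\Psi:=g^{-1}(\Theta^{-1}\Phi),\qquad\Psi_\infty:=g^{-1}(\Phi_\infty).
\]
Then $\Phi=\Theta\,g(\Psi)$ and $\sigma_\Phi=g\,\sigma_\Psi$. The automorphisms $g^{\pm1}$ fix $x_0$ and $X$. For $a\in\Gamma_N$, they send $x_a$ to series without constant term in the letters $x_{ah}$, $h\in H$. In particular they preserve the number of letters $x_0$. Since $\Theta^{-1}\Phi\equiv1\pmod J$, properties (a)--(c) follow from \eqref{eq:infty} and Lemma \ref{lem:infty}.

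For (d), note that $E'_\alpha=g^{-1}(E_\alpha)$. So $E'_\alpha[v]$ is a finite sum of terms $\gamma\,E_\alpha[v']$, where $\gamma\in\cZ$ and $v'$ do not depend on $\alpha$. Each $v'$ begins with some $x_h$, $h\in H$, does not end in $x_0$, and has $z(v')=z(v)$. Now $E_\alpha[v']=h^\alpha E_\alpha[r_hv']$, and $h^\alpha$ is the same for all $\alpha\in I$. Hence $E_\alpha[v']=S_\alpha(f_1)$ for a single $f_1\in\fH$. By Corollary \ref{cor:span}(i) and Proposition \ref{prop:two}, there is $f_2\in\fH$ with $S_\alpha(f_2)\equiv\gamma\pmod J$ for all $\alpha\in I$. Thus $\gamma\,E_\alpha[v']\equiv S_\alpha(f_1*f_2)$ modulo $JF^k\subset P$.
\end{proof}

\subsection{Cyclic symmetry}
Let $\lambda_\alpha\colon\cZ\to K$, for $\alpha\in I$, be any $K$-linear forms such that
\begin{equation}\label{eq:lambda}
\sum_{\alpha\in I}\lambda_\alpha\circ S_\alpha=0.
\end{equation}
Each $\lambda_\alpha$ vanishes on $\fc_\alpha(I)$, and hence on $P$ by Lemma \ref{lem:prod}. Put $\Psi_0:=1$. For $b\in\Gamma_N$, define
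\[
\lambda^b:=\sum_{\alpha\in I}b^\alpha\lambda_\alpha,\qquad
C^b(x_au):=\lambda^b\big(\Psi_a[u]-\Psi_\infty[u]\big)\quad(a\in\Gamma_N\cup\{0\}).
\]
The function $C^b$ on nonempty words is invariant under rotations, and for nonempty $u$ we have
\begin{equation}\label{eq:PsiC}
\lambda^b(\Psi_a[u])=C^b(x_au)-C^b(x_0u).
\end{equation}
Part (i) of the next lemma is the familiar correspondence between special derivations and cyclic words \cite{Dr,Gon1}.

\begin{lem}\label{lem:cyc}
Let $b\in\Gamma_N$.
\begin{enumerate}[\upshape(i)]
\item On words with at least $k$ letters $x_0$, the function $C^b$ is invariant under cyclic permutations.
\item If $z(u)\ge k$, then $\lambda^1(\Psi[ux_b])=\lambda^b(\Psi_b[x_1u])$.
\item Let $l\ge k$. Suppose that $C^b(x_0x_au)=C^b(x_ax_0u)$ for all $a\in\Gamma_N$ and all $u$ with $z(u)\ge l$. Then $C^b(v)=0$ whenever $z(v)\ge l+1$.
\end{enumerate}
\end{lem}

\begin{proof}
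Let $v=x_aux_{a'}$ with $a,a'\in\Gamma_N\cup\{0\}$ and $z(v)\ge k$, and let $c\in\Gamma_N$. By Lemma \ref{lem:twist}(b), we have the congruences modulo $P$
\begin{align*}
(\Psi_c^{-1}x_c\Psi_c)[v]&\equiv\delta_{a,c}\Psi_c[ux_{a'}]-\delta_{a',c}\Psi_c[x_au],\\
(\Psi_\infty^{-1}X\Psi_\infty)[v]&\equiv\Psi_\infty[ux_{a'}]-\Psi_\infty[x_au].
\end{align*}
Indeed, the omitted terms are products of two coefficients of nonempty words, and all of them lie in $P$. Comparing the coefficients of $v$ in $\sigma_\Psi(X)=\Psi_\infty^{-1}X\Psi_\infty$ now gives $C^b(x_aux_{a'})=C^b(x_{a'}x_au)$, which is (i). The first congruence also gives
\[
E'_\alpha[x_1ux_b]\equiv\Psi[ux_b]-b^\alpha\Psi_b[x_1u]\pmod P.
\]
So (ii) follows from Lemma \ref{lem:twist}(d) and \eqref{eq:lambda}.

For (iii), note first that $C^b$ vanishes on powers of $x_0$. By (i), we may therefore assume that $v=x_av'$ with $a\in\Gamma_N$. Let $u$ be obtained from $v'$ by deleting one $x_0$. Since $\Psi_a$ and $\Psi_\infty$ are group-like and vanish on $x_0$, the values of $C^b$ on the $|u|+1$ terms of $x_a(u\sha x_0)$ add up to zero. By (i) and the hypothesis, each of them equals $C^b(v)$.
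\end{proof}

\subsection{Moving the letters $x_0$}
We now show that a letter $x_0$ can be exchanged with its neighbor, using other letters $x_0$ as temporary storage. The doubling scheme below is Bennett's reversible pebbling strategy \cite{Be}.

\begin{lem}\label{lem:pebble}
Let $a,b\in\Gamma_N$, $j\ge0$ and $1\le e\le2^j$. If $u$ contains $x_a$ and $z(u)\ge k+1+j$, then
\[
C^b(x_{ab^e}u)=C^b(x_0u).
\]
\end{lem}

\begin{proof}
We first apply Lemma \ref{lem:cyc}(ii) with $b=1$. By \eqref{eq:PsiC}, for $z(v)\ge k$ it reads
\[
C^1(x_1vx_1)-C^1(x_0vx_1)=C^1(x_1x_1v)-C^1(x_0x_1v).
\]
Cyclic invariance turns this into $C^1(x_1x_0v)=C^1(x_0x_1v)$. By rotation and Lemma \ref{lem:cyc}(iii), $C^1$ vanishes on all words with at least $k+1$ letters $x_0$.

For arbitrary $b$, Lemma \ref{lem:cyc}(ii) and \eqref{eq:PsiC} now show that $\lambda^b(\Psi_b[v])=0$ if $v$ begins with $x_1$ and $z(v)\ge k+1$. By the mirror image of \eqref{eq:shuffle}, the same holds if $v$ contains $x_1$ anywhere, because the product terms lie in $P$. Taking $v=r_au$, we get $\lambda^b(\Psi_{ab}[u])=0$. By \eqref{eq:PsiC}, this is the case $e=1$ of the lemma.

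We continue by induction on $j$. Let $2\le e\le2^j$, and write $e=e_1+e_2$ with $1\le e_1,e_2\le2^{j-1}$. Let $u'$ be obtained from $u$ by replacing one $x_0$ with $x_{ab^{e_1}}$. Then
\[
C^b(x_0u)=C^b(x_0u')=C^b(x_{ab^e}u')=C^b(x_{ab^e}u).
\]
Each equality changes a single letter, which we may move to the front by cyclic invariance, and the remaining letters include at least $k+j$ copies of $x_0$. The outer equalities are thus the induction hypothesis for $a$ and $e_1$. The middle one is the induction hypothesis for $ab^{e_1}$ and $e_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Take $j=m-2$ and $e=N$ in Lemma \ref{lem:pebble}. Since $b^N=1$, we obtain
\[
C^b(x_0x_au)=C^b(x_ax_au)=C^b(x_ax_0u)\qquad\text{whenever }z(u)\ge k+m-1.
\]
By Lemma \ref{lem:cyc}(iii), $C^b$ vanishes on all words with at least $k+m=c_n$ letters $x_0$.

Let $z(u)\ge c_n$. Then \eqref{eq:PsiC} gives $\lambda^b(\Psi[u])=0$ for every $b\in\Gamma_N$. The characters $b\mapsto b^\alpha$ are linearly independent, so $\lambda_\alpha(\Psi[u])=0$ for every $\alpha\in I$. This holds for all families satisfying \eqref{eq:lambda}, that is, for all linear forms on $\cZ^I$ that vanish on the image of $S_I$. Hence this image contains the vector with entry $\Psi[u]$ at $\alpha$ and $0$ elsewhere. In other words, $\Psi[u]\in\fc_\alpha(I)$. Since $\fc_\alpha(I)$ is an ideal, Lemma \ref{lem:twist}(c) gives $F^{c_n}\subset\fc_\alpha(I)$.
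\end{proof}

\begin{rem}
Let $N\ge3$ be a power of $2$ or $3$, and put $\nu:=\varphi(N)/2$. Hirose \cite[Thm.~11]{H} gives a basis of $\cZ_w$ consisting of $\binom{w-1}{d-1}\nu^d$ values of depth $d$, for $1\le d\le w$. So \eqref{eq:goal} yields
\[
\dim_\Q\cB_w=2\nu^2(\nu+1)^{w-1}+O_N\big(w^{c(N)}\nu^w\big).
\]
\end{rem}

\section{Obstructions in small codepth}

\begin{prop}\label{prop:sharp}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item If $N\ge5$ is a prime power, then $\cB_1\ne\cZ_1$.
\item If $N$ is not a prime power, then $\cB_w\ne\cZ_w$ for every $w\ge1$.
\item If $N=6$, then $\dim_\Q\cZ_w/\cB_w=1$ for every $w\ge1$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) The numbers $1-a$ generate a subgroup of $K^\times$ of rank $\varphi(N)/2$. By (M2), $\dim_\Q\cZ_1=\varphi(N)^2/2$. This exceeds $N-1$: check $N=5$ directly, and use $\varphi(N)\ge N/2$ for $N\ge7$. But $\cB_1$ is spanned by $N-1$ values, since $S\binom11=0$.

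(ii) Let $\ell$ be the least prime factor of $N$, and let $H$ be the Sylow $\ell$-subgroup of $\Gamma_N$. Its index is odd and greater than $1$, so $\Q(H)\ne K$. Let $\operatorname{ord}$ be the valuation at a prime of $K$ above $\ell$. For $a\in\Gamma_N\setminus\{1\}$, we have $\operatorname{ord}(1-a)\ne0$ exactly when $a\in H$. By (M2),
\[
\sum_{a\in H\setminus\{1\}}\operatorname{ord}(1-a)\,x_a
\]
is a nonzero tangent vector of weight one to the group $\operatorname{Spec}\cZ_\Q$ at the identity. The one-parameter subgroup that it generates gives a graded surjection $\chi\colon\cZ\to K[t]$ defined over $\Q$. Group-like series in the letters $x_h$, $h\in H$, form a subgroup, so $\chi(J_H)=0$. Only the terms of \eqref{eq:E} with $b\in H$ therefore contribute to $\chi(S(\bk))$. Hence
\[
\chi(\cB_w)\subset\Q(H)\,t^w\ne K\,t^w=\chi(\cZ_w).
\]

(iii) The quotient $\cZ/J_{\{\pm1\}}$ is spanned by values of level $2$. By Deligne's theorem at that level \cite{D}, these are combinations of the $\za\binom{s_1,s_2,\dots,s_d}{-1,1,\dots,1}$ with all $s_j$ odd. In weight $w$, all but one of them have positive codepth and so lie in $J_{\{\pm1\}}$. Now \eqref{eq:six} gives $\dim_\Q\cZ_w/\cB_w\le1$, and (ii) gives equality.
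\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
By (M2) and Baker's theorem on linear forms in logarithms \cite[Thm.~2.1]{Ba}, the map $\pi_\CC$ is an isomorphism in weight one. Apply parts (i) and (ii) of Proposition \ref{prop:sharp}.
\end{proof}

\section{Examples}

We illustrate Theorem \ref{thm:34}. Below, $Z$ stands for either $\zeta_{\cA(N)}$ or $\zeta^\cS$.

\begin{eg}
Put $L:=\za\binom1\xi$ and $D:=\za\binom2\xi$. Then
\[
S\binom1\xi=(1-\bar\xi)L,\qquad S\binom2\xi=(1-\bar\xi)D,\qquad S\binom{1,1}{\xi,1}=(1-\bar\xi)\frac{L^2}2+\bar\xi D.
\]
Replacing $\xi$ by $\bar\xi$ preserves $L$ and changes the sign of $D$. Combining these formulas with the stuffle relation, we find
\[
Z\binom{1,1}{\xi,\xi}=2Z\binom{1,1}{\xi,1}-Z\binom{1,1}{\bar\xi,1}+Z\binom2\xi-\frac12Z\binom2{\bar\xi}
\]
at level $3$, and
\[
Z\binom{1,1}{i,i}=Z\binom{1,1}{i,1}-Z\binom{1,1}{-i,1}
\]
at level $4$. For $p=7$, the three truncated sums in the last relation are congruent to $i$, $3+4i$ and $3-4i$.
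\end{eg}

\begin{eg}
At level $4$ we have $S\binom{1,2}{1,1}=-3\,\za\binom31$ and $S\binom3{\pm i}=-\frac3{32}(1\pm i)\,\za\binom31$. Therefore
\[
i\,Z\binom{1,2}{1,1}=16\,Z\binom3i-16\,Z\binom3{-i}.
\]
For $p=7$, the three truncated sums are congruent to $4$, $1+i$ and $1-i$.
\end{eg}

Two questions remain. We do not know the least possible value of $c(N)$ when $\varphi(N)>2$. Also, for a prime power $N\ge5$, Proposition \ref{prop:sharp} gives an obstruction only in weight one. Is $\cB_w=\cZ_w$ at these levels for all sufficiently large $w$?

\end{document}
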